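\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\hypersetup{hidelinks}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\bx}{\mathbf x}
\newcommand{\eN}{\varepsilon_N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sG}{\mathsf G}

\title{Tail Asymptotics for Edge Gaps in $\beta$-Ensembles\\ and the Airy$_\beta$ Point Process}
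\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\beta>0$ and fixed $k$, we determine both tails of the gap below the
$k$th largest particle, in the Airy$_\beta$ point process and in $\beta$-ensembles
with a one-cut regular polynomial potential. The logarithm of the probability that
the rescaled gap exceeds $a$ is computed up to $o(1)$, with an explicit constant.
It contains a term of order $a^{3/8}$ unless $\beta=2$. For $N$ particles, the
formula holds from $a\to\infty$ arbitrarily slowly up to and including
$a\asymp N^{2/3}$, where the gap is macroscopic. Given a large gap, the leading
particles follow a product of a Gaussian law and a Laguerre $\beta$-ensemble.
The probability of a gap smaller than $b$ is asymptotic to $c_{\beta,k}b^{\beta+1}$,
with a universal coefficient. Such results were known for $\beta=2$, and for
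large gaps only when $a=o(N^{2/3})$.
\end{abstract}

\section{Introduction}

Fix $\beta>0$ and put $\theta:=\beta/2$. The $\beta$-ensemble with potential $V$
is the law $\Prob$ of $\lambda_1>\dots>\lambda_N$ with density
\begin{equation}\label{eq:density}
 \frac1{Z_N}\prod_{i<j}(\lambda_i-\lambda_j)^\beta
 \exp\Bigl(-\theta N\sum_{j=1}^NV(\lambda_j)\Bigr).
\end{equation}
If $V$ is one-cut regular, any fixed number of the largest particles converge in
law, after rescaling, to the leading points $\zeta_1>\zeta_2>\cdots$ of the
Airy$_\beta$ process. This is due to Ram\'irez, Rider and Vir\'ag \cite{RRV} for
$V(x)=x^2/2$, and to Bekerman, Figalli and Guionnet \cite[Theorem~1.5]{BFG} in the
generality needed here.

The tails of the distribution function $F_\beta$ of $\zeta_1$ are now known
precisely. Duan \cite[Theorem~1.1]{Duan} and Liu and Zhang \cite[Theorem~1.1]{LZ}
proved the prediction of Borot, Eynard, Majumdar and Nadal \cite{BEMN} that
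\begin{equation}\label{eq:TW}
\begin{gathered}
 \log F_\beta(-t)=\cF(t)+\log\tau_\beta+O(t^{-3/2}),\qquad t\to\infty,\\
 \cF(t):=-\frac{\theta}{12}t^3+\frac{\sqrt2}3(\theta-1)t^{3/2}+\eta\log t,
 \qquad \eta:=\frac{\theta+\theta^{-1}-3}8.
\end{gathered}
\end{equation}
Here $\tau_\beta=2^{17/8-25(\theta+1/\theta)/24}e^{\mathcal Z'(0)}$, where
$\mathcal Z(w)$ is the analytic continuation of
$\sum_{j\ge0,\,l\ge1}(j+l/\theta)^{-w}$. Duan also proved the right tail
predicted in \cite{BN}. Liu and Zhang also found the probability of exactly $k$
points in a long fixed half-line. Baslingker \cite{Bas} obtained leading-order
tail bounds for the $k$th particle.

Less is known about the gaps $\zeta_k-\zeta_{k+1}$. For $\beta=2$ and $k=1$, their
law was expressed through Painlev\'e transcendents in \cite{WBF,PS14}, and formal
tail expansions were given in \cite{PS14}. The work closest to ours is that of Liu
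\cite{Liu}, who treated $\beta=2$ and all fixed $k$ by Riemann--Hilbert methods.
He found the right tail up to the constant term, in the Airy process and for
rescaled gaps $a_N=o(N^{2/3})$ in unitary ensembles, and he showed that the left
tail is $\frac k6b^3$. For general $\beta$, Perret and Schehr \cite{PS15}
predicted the leading exponents of both tails of the first gap. They left the
corrections and the small-gap coefficient as open problems. The limit
$\beta\to\infty$ is studied by physical arguments in \cite{CLS}.

We extend Liu's theorems to every $\beta>0$. We also extend the right tail to
gaps of macroscopic size, which is new even for the GUE.

\subsection{Main results}

An affine change of variable brings any one-cut support to $[-2,2]$ and does not
affect the rescaled gaps. We use this normalization throughout.

\begin{Assumption}\label{ass}
$V$ is a real polynomial of even degree at least two with positive leading
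coefficient. Its equilibrium measure has density $\rho(x)=h(x)\sqrt{4-x^2}$ on
$[-2,2]$, with $h>0$ there. The function
$\Phi(x):=V(x)+\ell-2\int\log|x-t|\rho(t)\dd t$, which vanishes on $[-2,2]$ for a
suitable constant $\ell$, is positive on $\R\setminus[-2,2]$.
\end{Assumption}

The function $h$ is a polynomial. Set
\[
 \kappa:=(2\pi h(2))^{2/3},\qquad \eN:=(\kappa N^{2/3})^{-1},\qquad
 \zeta_{N,j}:=(\lambda_j-2)/\eN,
\]
and $\Delta_{N,k}:=\zeta_{N,k}-\zeta_{N,k+1}$, $\Delta_{\Ai,k}:=\zeta_k-\zeta_{k+1}$.

\subsubsection*{Right tails and conditional distributions}

For $z\notin(-2,2)$ let $\sigma(z):=\sqrt{z^2-4}\sim z$ and
$\omega(z):=(z+\sigma(z))/2$. Define
\begin{gather*}
 \varphi(s):=\frac{\Phi'(2+s)}{\kappa^{3/2}}=\frac{h(2+s)}{h(2)}\sqrt{s(4+s)},\qquad
 \cD(z):=\prod_{h(t)=0}\Bigl(1-\frac1{\omega(z)\omega(t)}\Bigr),\\
 d_1:=\frac{3h'(2)}{h(2)}+\frac14,\qquad d_2:=1-\sum_{h(t)=0}\frac2{\omega(t)-1},
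\end{gather*}
where the complex zeros of $h$ are counted with multiplicity. Call $s\ge0$
\emph{admissible} if $s=0$, or if $\Phi'(2+s)>0$ and $\Phi(x)>\Phi(2+s)$ for all
$x>2+s$. All small $s$ are admissible, and all $s$ are admissible when $V$ is convex.

\begin{Theorem}\label{thm:right}
Fix $\beta>0$ and $k\ge1$. As $a\to\infty$,
\begin{equation}\label{eq:airy}
\begin{aligned}
 \log\Prob(\Delta_{\Ai,k}>a)={}&-\frac{4\theta k}3a^{3/2}
 +\frac{8\sqrt2}3\theta k^{3/2}a^{3/4}+\frac{2^{11/4}}3(\theta-1)k^{3/4}a^{3/8}\\
 &-\alpha_{\beta,k}\log a+\log C_{\beta,k}+o(1),
\end{aligned}
\end{equation}
where $\alpha_{\beta,k}:=(48\theta k^2-9-\theta-\theta^{-1})/32$ and
\[
 C_{\beta,k}:=\frac{4\sqrt\pi\,\tau_\beta\,e^{(\theta-1)^2/(2\theta)}(8k)^{(2\eta-1)/4}}
 {\sqrt\theta\,(2\pi)^k(8\theta)^{\theta k^2}}
 \prod_{j=1}^{k-1}\Gamma(j\theta)\prod_{j=1}^k\Gamma(1+j\theta).
\]
For the ensemble \eqref{eq:density}, let $a_N\to\infty$ and suppose that
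$s_N:=a_N\eN$ tends to an admissible $s\in[0,\infty)$. With
$\mu_N:=2(k\varphi(s_N))^{1/2}\eN^{-1/4}$,
\begin{equation}\label{eq:finite}
\begin{aligned}
 \log\Prob(\Delta_{N,k}>a_N)={}&-\theta kN\Phi(2+s_N)+\frac\theta6\mu_N^3
 +\frac{\sqrt2}3(\theta-1)\mu_N^{3/2}\\
 &-\alpha_{\beta,k}\log a_N+\log C_{\beta,k}+\Xi(s)+o(1).
\end{aligned}
\end{equation}
Here $\Xi(0)=\lim_{s\downarrow0}\Xi(s)=0$ and, with $\varphi=\varphi(s)$,
\begin{align*}
 \Xi(s):={}&\Bigl[\frac{2\eta-1}4-(k-1)(1+\theta k)\Bigr]\log\frac{\varphi}{2\sqrt s}
 +\Bigl[\frac{k(1-\theta)}2-\theta k^2\Bigr]\log\Bigl(1+\frac s4\Bigr)\\
 &+k(\theta-1)\log\frac{\omega(2+s)\cD(2)^2}{\cD(2+s)^2}+S(s),\\
 S(s):={}&\theta k^2\Bigl[\frac{d_1}2\varphi^2+\varphi\sqrt{1+4/s}-2\varphi\varphi'\Bigr]
 -\frac{k(\theta-1)}2d_2\varphi.
\end{align*}
\end{Theorem}

\begin{Remark*}
For $\beta=2$ and $s=0$ this is \cite[Theorem~1.1]{Liu}. For the first gap of the
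GUE, $\Xi(s)=\frac18s(s-4)-\frac{37}{32}\log(1+s/4)$.
Admissibility cannot be dropped. If $\Phi(x)<\Phi(2+s)$ for some $x>2+s$, then
Proposition~\ref{prop:janossy}(a), applied to $k$ particles near $x$, bounds the
probability below by $e^{-\theta kN\Phi(x)-o(N)}$, so \eqref{eq:finite} fails.
We do not treat $a_N\gg N^{2/3}$ or growing $k$.
\end{Remark*}

\begin{Corollary}\label{cor}
Under the hypotheses of \eqref{eq:finite}, and conditionally on $\Delta_{N,k}>a_N$,
the law of
\[
 z:=\sqrt{\frac{\theta\mu_N}2}\,(a_N-\zeta_{N,k}-\mu_N),\qquad
 t_i:=\frac{\theta\mu_N^2}{4k}(\zeta_{N,i}-\zeta_{N,k})\quad(1\le i<k)
\]
converges in total variation to the law on $\R\times\{t_1>\dots>t_{k-1}>0\}$
with density proportional to
\begin{equation}\label{eq:limitlaw}
 e^{-z^2/2+(\theta-1)z/\sqrt\theta}\prod_{i<j}(t_i-t_j)^\beta\prod_it_i^\beta e^{-t_i}.
\end{equation}
The same holds for the Airy$_\beta$ process given $\Delta_{\Ai,k}>a$, as
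$a\to\infty$, with $a$ and $\sqrt{8k}\,a^{1/4}$ in place of $a_N$ and $\mu_N$.
\end{Corollary}

\subsubsection*{Left tails}

For the Airy$_\beta$ process put $\bar\zeta:=(\zeta_k+\zeta_{k+1})/2$ and
\[
 \chi(t):=\prod_{j\ne k,k+1}\Bigl(1-\frac{t^2}{4(\bar\zeta-\zeta_j)^2}\Bigr)_+^\beta,\qquad
 c_{\beta,k}:=\frac1{\beta+1}\,\E\Bigl[\Bigl(\int_0^\infty t^\beta\chi(t)\dd t\Bigr)^{-1}\Bigr].
\]

\begin{Theorem}\label{thm:left}
Fix $\beta>0$ and $k\ge1$. Then $0<c_{\beta,k}<\infty$, and there are numbers
$c_{N,k}\to c_{\beta,k}$ such that, uniformly in $0<b\le1$ and large $N$,
\[
 \Prob(\Delta_{\Ai,k}<b)=c_{\beta,k}b^{\beta+1}+O(b^{\beta+2}),\qquad
 \Prob(\Delta_{N,k}<b)=c_{N,k}b^{\beta+1}+O(b^{\beta+2}).
\]
Moreover $\Prob(\Delta_{\Ai,k}<b)\le c_{\beta,k}b^{\beta+1}$ for all $b>0$.
\end{Theorem}

By \cite{Liu}, $c_{2,k}=k/6$. We have no closed form for other values of $\beta$.

\subsection{Interpretation of the conditional laws}

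The following heuristic extends the one in \cite{Liu}. The cheapest way to open a
gap $a$ is to push all but $k$ particles below $-\mu$ and to place the others near
$a-\mu$. The push has probability $F_\beta(-\mu)$, and it makes the placement more
likely by a factor $e^{2\theta k\sqrt a\mu}$. The balance is at
$\mu=\sqrt{8k}\,a^{1/4}$. The term $t^{3/2}$ in \eqref{eq:TW} produces the term
$a^{3/8}$ in \eqref{eq:airy} and the nonzero Gaussian mean in \eqref{eq:limitlaw}.
For a macroscopic gap, the edge retreats by order $N^{-1/2}$ and fluctuates on the
scale $N^{-3/4}$. This is exactly the displacement at which the cost of the push
starts to depend on $V$, through $d_1$ and $d_2$.

\subsection{Proof strategy}

As in \cite{Liu}, we integrate a Janossy density. Let $n:=N-k$. For $y\in\R$ and
$\bx\in[y,\infty)^k$ define
\begin{align}
 Z(y;\bx)&:=\int_{y>\lambda_1>\dots>\lambda_n}\Delta(\lambda)^\beta
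 \prod_{j=1}^n\Bigl(e^{-\theta NV(\lambda_j)}\prod_{i=1}^k(x_i-\lambda_j)^\beta\Bigr)\dd\lambda,
 \label{eq:Z}\\
 W(y;\bx)&:=Z_N^{-1}Z(y;\bx)\,\Delta(\bx)^\beta e^{-\theta N\sum_iV(x_i)}.\notag
\end{align}
For $x_1>\dots>x_k$, $W$ is the density of finding the top $k$ particles at $\bx$
and all others below the wall $y$. Hence
\begin{equation}\label{eq:gap}
 \Prob(\Delta_{N,k}>a)=\int_\R\int_{x_1>\dots>x_{k-1}>x_k}W(y;\bx)\prod_{i<k}\mathrm dx_i\dd y,
 \qquad x_k=y+a\eN.
\end{equation}

We compute $Z(y;\bx)$ from loop equations \cite{Joh,BG}. Several tools come from
earlier work. Bounding high moments of a loop equation is the method of Bourgade,
Mody and Pain \cite{BMP}. Evaluating the equation where its linear part vanishes
is used by Duan \cite{Duan} for the Gaussian ensemble. Positive association,
differentiation of the Ward identity in the spectral variable, and bringing the
exterior particles in from infinity are used by Liu and Zhang \cite{LZ} for the
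Laguerre ensemble.

The main new estimate is Proposition~\ref{prop:local}, a local law at a wall for a
general, possibly nonconvex, potential in the presence of exterior particles. Its
key step is a monotonicity argument on the real axis. From \eqref{eq:TW} we need
only the value of $\tau_\beta$. The left tail follows by opening the gap in two
ways, which bound the variation of its density from opposite sides.

\subsection{Organization of the paper}

Section~\ref{sec:loop} analyzes $Z(y;\bx)$. Section~\ref{sec:right} proves
Theorem~\ref{thm:right} and Corollary~\ref{cor}, and Section~\ref{sec:left} proves
Theorem~\ref{thm:left}.

\subsection*{Notation}

Constants $c,C>0$ may depend on $V$, $\beta$ and $k$, and $N$ is always large.
We write $\Delta(\bx):=\prod_{i<j}(x_i-x_j)$, $\gamma:=1-1/\theta$,
$\omega_i:=\omega(x_i)$, $M:=\pi h$ and $g(z):=\int\log(z-t)\rho(t)\dd t$. Then
\[
 m_0:=g'=\tfrac12V'-M\sigma,\qquad
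 R(z):=M(z)^2(z^2-4)=\kappa^3(z-2)+O((z-2)^2).
\]

\section{Loop-Equation Analysis}\label{sec:loop}

\subsection{Comparison and a priori estimates}

In this section $k\ge0$. Let $\Prob_{y,\bx}$ be the law whose density is
proportional to the integrand in \eqref{eq:Z}. We allow $\bx=\infty$, which means
that the factors $(x_i-\lambda_j)^\beta$ are omitted while $n=N-k$ is kept. Let
$\Prob_y$ be $\Prob$ conditioned on $\lambda_1<y$; this is the case $k=0$.
Write $\preceq$ for the coordinatewise stochastic order.

\begin{Lemma}\label{lem:fkg}
We have $\Prob_y\preceq\Prob_{y'}\preceq\Prob$ for $y\le y'$. The law
$\Prob_{y,\bx}$ dominates the law of $(\lambda_{k+1},\dots,\lambda_N)$ under $\Prob_y$,
and is dominated by the law of $(\lambda_1,\dots,\lambda_n)$ under $\Prob_y$.
\end{Lemma}

\begin{proof}
The densities are products of one-variable functions and factors
$(\lambda_i-\lambda_j)_+^\beta$, so they are multivariate totally positive of
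order two. By the FKG inequality \cite{KR}, multiplying such a density by an
increasing (decreasing) function raises (lowers) the law. This gives the first
claim and $\Prob_{y,\bx}\preceq\Prob_{y,\infty}$. Integrating out the lowest $k$
particles of $\Prob_y$ gives the density of $\Prob_{y,\infty}$ times an increasing
function. Integrating out the highest $k$ particles $t_k<\dots<t_1<y$ gives the
density of $\Prob_{y,\bx}$ times a mixture of the decreasing functions
$\mathbf 1_{\lambda_1<t_k}\prod_{i,j}\bigl(\frac{t_i-\lambda_j}{x_i-\lambda_j}\bigr)^\beta$,
with the denominators omitted if $\bx=\infty$.
\end{proof}

We parametrize the wall by
\[
 y=2-\delta,\qquad \delta=\mu\eN,\qquad
 \hbar:=\mu^{-3/2}=\frac1{N\kappa^{3/2}\delta^{3/2}},\qquad
 \nu:=\mu^2\eN^{1/2}=N\kappa^{3/2}\delta^2.
\]
For a large constant $\mu_0$ and a small constant $\delta_0$, to be fixed in
Proposition~\ref{prop:local}, we assume in the rest of this section that
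\begin{equation}\label{eq:range}
 \mu\ge\mu_0,\qquad \delta\le\delta_0,
\end{equation}
and that $\bx=\infty$ or $\min_ix_i\ge y+\delta$. Fix $r\in(0,1)$ such that $h$ has
no zero within distance $2r$ of $[-2,2]$. Let $\cC$ and $\cC'$ be the curves at
distance $r$ and $2r$ from $[-2,2]$, and let $z_0:=2+r$. Define
\[
 m(z):=\frac1N\sum_{j=1}^n\frac1{z-\lambda_j},\qquad G:=m-\tfrac12V',\qquad
 u:=m-m_0=G+M\sigma,\qquad \cE:=\max_\cC|u|.
\]
For $\epsilon\in(0,r)$, let $\Omega$ be the event that $\lambda_n\ge-2-r/2$, that
$\cE\le\epsilon$, and that $G<0$ on $[2+\epsilon,z_0]$.

\begin{Lemma}\label{lem:omega}
Given $\epsilon$, for small $\delta_0$ we have $\Prob_{y,\bx}(\Omega^c)\le e^{-cN}$.
Every moment of $\max_j|\lambda_j|$ is bounded uniformly under $\Prob_{y,\bx}$ and $\Prob$.
\end{Lemma}

\begin{proof}
Let $y_*=2-\delta_0$. As $\delta_0\to0$, the equilibrium measure constrained to
$(-\infty,y_*]$, its support and its Euler--Lagrange constant converge to the
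unconstrained ones \cite[Lemma~2.2]{RZ}. Fix $\epsilon'>0$. For small $\delta_0$,
the constrained effective potential is positive on $(-\infty,-2-r/2]$, and the two
distribution functions differ by less than $\epsilon'$. We apply the large
deviation estimates for the empirical measure and for the extreme particles
\cite[Section~2.6]{AGZ}, \cite[Proposition~2.1]{BG} to $\Prob_{y_*}$ and $\Prob$.
Outside an event of probability $e^{-cN}$, they give
\[
 \lambda_N\ge-2-r/2,\qquad
 \sup_t\Bigl|N^{-1}\#\{j:\lambda_j>t\}-\int_t^\infty\rho\Bigr|\le2\epsilon'.
\]
The exponential tail bound in their proofs also bounds the moments of
$\max_j|\lambda_j|$. Each one-sided bound is monotone, so Lemma~\ref{lem:fkg}
transfers it to $\Prob_{y,\bx}$, with an additional error $k/N$. For small
$\epsilon'$ these bounds imply $\Omega$, because $M\sigma>0$ on $(2,z_0]$.
\end{proof}

\subsection{The loop equation}

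Define the pressure $p:=(\theta N^2)^{-1}\partial_y\log Z(y;\bx)$. For a smooth
function $f$ on $(-\infty,y]$ that vanishes near $-\infty$, set
\[
 \cL_f:=\frac1{N^2}\sum_{j,l}\frac{f(\lambda_j)-f(\lambda_l)}{\lambda_j-\lambda_l}
 -\frac1N\sum_j\Bigl[V'(\lambda_j)f(\lambda_j)+\frac\gamma Nf'(\lambda_j)
 +\frac2N\sum_i\frac{f(\lambda_j)}{x_i-\lambda_j}\Bigr].
\]
Integration by parts gives $\E_{y,\bx}\cL_f=pf(y)$. If $f(y)=0$, it also gives
$\E_{y,\bx}[F\cL_f]=-(\theta N^2)^{-1}\E_{y,\bx}\sum_jf(\lambda_j)\partial_jF$ for
smooth $F$ that is bounded together with its gradient. For
$f(\lambda)=(z-\lambda)^{-1}$ the expression $\cL_f$ equals
\begin{equation}\label{eq:L}
 \cL(z):=G^2-R+P+A=-2M\sigma u+u^2+P+A,
\end{equation}
where
\begin{align*}
 P(z)&:=\int\frac{V'(z)-V'(t)}{z-t}\Bigl(\frac1N\sum_j\delta_{\lambda_j}-\rho\Bigr)(\mathrm dt),\\
 A(z)&:=\frac\gamma Nm'(z)+\frac2N\sum_i\frac{m(z)-m(x_i)}{z-x_i}
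 =-\frac1{N^2}\sum_j\frac1{z-\lambda_j}\Bigl[\frac\gamma{z-\lambda_j}+\sum_i\frac2{x_i-\lambda_j}\Bigr].
\end{align*}
The function $P$ is a polynomial, and on $\Omega$ Cauchy's formula gives
$|P|\le C\cE$ on bounded sets. Put $\Pi(z):=(z-y)\cL(z)$. Then $\Pi'(z)=\cL_{f_z}$ for
$f_z(\lambda):=(y-\lambda)/(z-\lambda)^2$, which vanishes at the wall. Write
$D_z:=\sum_jf_z(\lambda_j)\partial_j$.

We multiply these functions $f$ by a smooth cutoff equal to $1$ on
$[-2-2r/3,\infty)$ and to $0$ on $(-\infty,-2-5r/6]$. This changes nothing on
$\Omega$. Off $\Omega$, it makes $\cL_f$ and its gradient $O(N^C)$ for all $z$ used
below. Let $\langle\cdot\rangle$ and $\|\cdot\|_q$ denote the expectation and the
$L^q$ norm under $\Prob_{y,\bx}(\cdot\mid\Omega)$. Lemma~\ref{lem:omega} yields
\begin{equation}\label{eq:ward}
 \langle\Pi(z)\rangle=p,\qquad
 \langle F\,\Pi'(z)\rangle=-\frac1{\theta N^2}\langle D_zF\rangle,
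\end{equation}
for $F$ that is $O(N^C)$ together with its gradient. Both identities hold up to
errors $O(e^{-cN})$, which are smaller than all other errors below and are not
displayed.

The linear part of \eqref{eq:L} is inverted as in \cite{BG}.

\begin{Lemma}\label{lem:invert}
Let $v$ be analytic on and outside $\cC$, with $v(z)=O(z^{-2})$ at infinity.
Suppose that $2M\sigma v=\cR+Q$ on $\cC$, where $Q$ is a polynomial of degree at most
$\deg V$. Then $|Q|\le C\max_\cC|\cR|$ on bounded sets, and
$\max_\cC|v|\le C\max_\cC|\cR|$. The same holds for $\cC'$.
\end{Lemma}

\begin{proof}
For $z\in[-2,2]$, divide the equation by $M(\zeta)(\zeta-z)$ and integrate over
$\zeta\in\cC$. The left side gives zero, so
$Q(z)/M(z)=-\frac1{2\pi i}\oint_\cC\frac{\cR(\zeta)\dd\zeta}{M(\zeta)(\zeta-z)}$.
This bounds $Q$ on $[-2,2]$, hence on bounded sets. The equation then bounds $v$.
\end{proof}

\subsection{A local law at the wall}

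Fix an even integer $q\ge2\beta+8$. Set $z_c:=y+\delta/2$ and
\[
 G_\delta(y+w):=\kappa^{3/2}\frac{\delta/2-w}{\sqrt w},\qquad
 e(w):=\frac{\delta^2}{w^2}+\frac{\delta\hbar}w,\qquad
 X:=1+\max_{\delta/8\le w\le z_0-y}\frac{|G(y+w)|}{\sqrt w}.
\]

\begin{Proposition}\label{prop:local}
For suitable $\epsilon$, $\delta_0$ and $\mu_0$, the following hold uniformly in $y$ and $\bx$:
\begin{enumerate}
\item[(a)] $\|X\|_q\le C$, $\ \|\cE\|_2\le C(\delta^2+N^{-1})$, and
$p=\frac14\kappa^3\delta^2\bigl(1+O(\delta+\hbar)\bigr)$;
\item[(b)] $\bigl\|\max_{|z-z_c|\le\delta/4}|G(z)-G_\delta(z)|\bigr\|_q\le C\sqrt\delta\,(\delta+\hbar)$;
\item[(c)] $\|u(y+w)\|_2\le C\sqrt w\,e(w)$ for $4\delta\le w\le6$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We work on $\Omega$, with $8\delta_0\le\epsilon$. Until $\epsilon$ is fixed in
Step~3, the constants do not depend on it. Let $\cJ$ be the union of the segment
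$[y+\delta/8,z_0]$, the circle $|z-z_c|=\delta/4$, and $\cC$.

\emph{Step 1: moments of $\Pi'$.}
Let $z\in\cJ$, $w=|z-y|$ and $|z'-z|\le cw$. Choose $w'\in[\delta/4,z_0-y]$ with
$w'\asymp w$. Then $|z'-\lambda_j|\asymp y+w'-\lambda_j$, so
\begin{equation}\label{eq:count}
 \frac1N\sum_j\frac1{|z'-\lambda_j|\,(y+\delta/8-\lambda_j)}
 \le C\,\frac{m(y+\delta/8)-m(y+w')}{w'-\delta/8}\le\frac{CX}{\sqrt w}.
\end{equation}
The number $y+\delta/8-\lambda_j$ is at most a constant times each of $1$,
$|z'-\lambda_j|$ and $x_i-\lambda_j$. Therefore, at the point $z'$,
\begin{equation}\label{eq:apriori}
 |G|\le CX\sqrt w,\quad |A|\le\frac{CX}{N\sqrt w},\quad
 |D_zm|\le\frac{CX}{w^{3/2}},\quad |D_zP|\le\frac{CX}{\sqrt w},\quad
 |D_zA|\le\frac{CX}{Nw^{5/2}}.
\end{equation}
The first bound follows by comparing $G(z')$ with $G(y+w')$. For the last, note
that $D_z$ multiplies each summand of $A$ by $O(w^{-2})$, because $f_z$ contains the
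factor $y-\lambda$. Since $Nw^{3/2}\ge c$, we get $|D_z\Pi(z')|\le CX^2$, and
Cauchy's formula gives $|D_z\Pi'(z)|\le CX^2/w$. The same bound holds with $f_z$
replaced by its conjugate. Apply \eqref{eq:ward} with
$F=(\Pi')^{q/2-1}(\overline{\Pi'})^{q/2}$, using the cutoff version of $\Pi'$.
H\"older's inequality gives
\begin{equation}\label{eq:noise}
 \|\Pi'(z)\|_q\le\frac{C\|X\|_q}{N\sqrt{|z-y|}},\qquad z\in\cJ.
\end{equation}

\emph{Step 2: deterministic stability.}
Put $\Theta(z):=(z-y)(G(z)^2-R(z))$, $\Theta_c:=\Theta(z_c)$, and
\[
 Y:=\frac1\delta\Bigl(\cE+\frac X{N\sqrt\delta}+\int_\cJ\frac{|\Pi'(z)|}{|z-y|}\,|\mathrm dz|\Bigr).
\]
By \eqref{eq:L} and \eqref{eq:apriori}, on the segment and on the small circle,
\begin{equation}\label{eq:flat}
 |\Theta(z)-\Theta_c|\le C|z-y|\,\delta Y.
\end{equation}
We claim that
\begin{equation}\label{eq:Thetac}
 \bigl|\Theta_c-\tfrac14\kappa^3\delta^2\bigr|\le C\delta^2(\delta+Y)+C\delta Y\min(\epsilon,\delta Y).
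\end{equation}
The lower bound holds because $G(z_c)^2\ge0$, which gives
$\Theta_c\ge\frac14\kappa^3\delta^2-C\delta^3>0$.

For the upper bound, suppose first that $G$ vanishes at a point $y+w_*$ of the
segment. Then $w_*\le2\epsilon$, and \eqref{eq:flat} gives
\[
 \Theta_c\le-w_*R(y+w_*)+Cw_*\delta Y.
\]
If $w_*\le2\delta$, the first term is at most $\frac14\kappa^3\delta^2+C\delta^3$.
If $w_*>2\delta$, it is at most $-cw_*^2$, and $\Theta_c>0$ forces $w_*\le C\delta Y$.
In both cases \eqref{eq:Thetac} follows. Since $G(z_0)<0$, we have also shown that,
on the segment,
\begin{equation}\label{eq:sign}
 w\ge3\delta\ \text{ and }\ G(y+w)\ge0\quad\Longrightarrow\quad w\le C\delta Y.
\end{equation}
Suppose next that $G<0$ on the whole segment. As $m$ is decreasing,
$|G(y+\delta/4)|\le|G(z_c)|+C\delta$. Hence
$G(y+\delta/4)^2\le\frac32G(z_c)^2+C\delta^2$, and by \eqref{eq:flat},
\[
 \frac{4\Theta_c}\delta-\frac34\kappa^3\delta
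 \le\frac32\Bigl(\frac{2\Theta_c}\delta-\frac12\kappa^3\delta\Bigr)+C\delta(\delta+Y).
\]
Thus $\Theta_c\le C\delta^2(\delta+Y)$, and the claim is proved.

\emph{Step 3: closing the estimates.}
By \eqref{eq:Thetac}, $\Theta_c\le C\delta^2(1+Y)^2$. Since $G^2=R+\Theta/(z-y)$,
\eqref{eq:flat} gives $X\le C(1+Y)$. Apply Lemma~\ref{lem:invert} to \eqref{eq:L}
with $v=u+k/(N\sigma)$ and $\cR=u^2+A-\cL$. Bounding $\Pi$ on $\cC$ by integration
from $z_c$, we find
\[
 \cE\le C\Bigl(\cE^2+\delta\cE+\Theta_c+\frac XN+\int_\cJ|\Pi'|\,|\mathrm dz|\Bigr).
\]
For small $\epsilon$ the first two terms can be absorbed. By \eqref{eq:noise},
\begin{equation}\label{eq:E}
 \|\cE\|_{q'}\le C\bigl(\|\Theta_c\|_{q'}+\|X\|_q/N\bigr),\qquad 1\le q'\le q.
\end{equation}
Now \eqref{eq:Thetac} also gives $\Theta_c\le C(\delta^2+\epsilon\delta Y)$. Inserting
\eqref{eq:noise} and \eqref{eq:E} in the definition of $Y$ yields
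\[
 \|Y\|_q\le C\bigl(\delta+\epsilon\|Y\|_q+\hbar(1+\|Y\|_q)\bigr).
\]
The left side is finite, since $Y$ is bounded on $\Omega$ for fixed $N$. We fix
$\epsilon$ small, then $\delta_0$ by Lemma~\ref{lem:omega}, and then $\mu_0$ large.
This gives $\|Y\|_q\le C(\delta+\hbar)$.

\emph{Step 4: conclusions.}
It follows that $\|X\|_q\le C$ and $\|\Theta_c\|_2\le C\delta^2$. Part (a) now follows
from \eqref{eq:E}, \eqref{eq:Thetac} and
$p=\langle\Pi(z_c)\rangle=\langle\Theta_c+O(\delta^2Y)\rangle$.

For (b), suppose that $Y$ is below a small constant. On the union of the small
circle and $[y+3\delta/4,y+3\delta]$ we have $|G^2-G_\delta^2|\le C\delta(\delta+Y)$
and $|G_\delta|\ge c\sqrt\delta$. This set is connected, so $G/G_\delta$ stays
within $C(\delta+Y)$ of a single value $\pm1$. By \eqref{eq:sign} at $w=3\delta$, the
value is $+1$. Thus $|G-G_\delta|\le C\sqrt\delta(\delta+Y)$ on the circle. For larger
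$Y$ this bound follows from \eqref{eq:apriori} and $X\le CY$. The maximum principle
gives (b).

For (c), let $z=y+w$ lie on the segment, so that $R(z)\asymp w$. If $G(z)<0$, then
$|u|\le|G^2-R|/\sqrt R\le C|\Theta|w^{-3/2}$. Otherwise
$|u|\le|G|+\sqrt R\le C(\sqrt w+|\Theta|w^{-3/2})$, and $\sqrt w\le C\delta Yw^{-1/2}$
by \eqref{eq:sign}. In both cases $|u|\le C(\Theta_cw^{-3/2}+\delta Yw^{-1/2})$, which
gives (c). For $z>z_0$ use $|u|\le\cE$ and (a).
\end{proof}

\subsection{The mean resolvent}

Define $\Psi:=-\frac12\log(1-\omega^{-2})-\log\cD$, $u_\infty:=-1/\sigma$, and
\[
 u_x(z):=-\frac{\sigma(z)-\sigma(x)}{\sigma(z)(z-x)}
 =-\partial_z\Bigl[\log\omega(z)+2\log\Bigl(1-\frac1{\omega(z)\omega(x)}\Bigr)\Bigr].
\]
Using $\sigma\partial_z=\omega\partial_\omega$ and
$z-t=(\omega-\omega(t))(1-(\omega\,\omega(t))^{-1})$, one finds that
\[
 H:=2M\sigma\Psi'+(M\sigma)'=M(z)\Bigl[1+\sum_{h(t)=0}\Bigl(1+\frac{\sigma(t)}{z-t}\Bigr)\Bigr].
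\]
So $H$ is a polynomial with $H(2)=M(2)d_2$. Write $\bar u:=\langle u\rangle$ and set
\[
 u_*(z):=-\frac p{2M(y)\sigma(z)(z-y)}+\frac\gamma N\Psi'(z)+\frac1N\sum_{i=1}^ku_{x_i}(z).
\]
Both $\bar u$ and $u_*$ equal $-k/(Nz)+O(z^{-2})$ at infinity. Substituting in
$\langle\cL\rangle=p/(z-y)$ gives
\begin{equation}\label{eq:linear}
 2M\sigma(\bar u-u_*)=\cR+Q,\qquad
 \cR:=\langle u^2\rangle+\frac\gamma N\bar u'+\frac2N\sum_i\frac{\bar u(z)-\bar u(x_i)}{z-x_i},
\end{equation}
where $Q$ is the polynomial
\begin{equation}\label{eq:Q}
 Q=\langle P\rangle+p\,\frac{M(z)-M(y)}{M(y)(z-y)}+\frac\gamma N\Bigl(\frac{V''}2-H\Bigr)+\frac1N\sum_{i=1}^kQ_{x_i}.
\end{equation}
Here $Q_\infty=2M$ and $Q_x(z)=[V'(z)-V'(x)-2\sigma(x)(M(z)-M(x))]/(z-x)$.

\subsection{Dependence on the wall}

Let $\cH(\nu):=\theta\bigl[\frac1{32}d_1\nu^2+\frac18(2k-\gamma d_2)\nu\bigr]$.

\begin{Proposition}\label{prop:wall}
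There are numbers $b_N$ such that, for every fixed $K$,
\[
 \log Z(y;\infty)=b_N+\cF(\mu)+\cH(\nu)+O(\hbar),\qquad \nu\le K.
\]
In the whole range \eqref{eq:range}, $\log Z(y;\infty)\le b_N+C-c\mu^3$.
\end{Proposition}

\begin{proof}
Let $\mathsf p:=p/(\kappa^3\delta^2)$, so that $\partial_\mu\log Z=-\theta\mu^2\mathsf p$.
After decreasing $\delta_0$ and increasing $\mu_0$, Proposition~\ref{prop:local}(a)
gives $\mathsf p\ge1/8$. Thus the second claim follows from the first at $\mu=\mu_0$.

Let $\nu\le K$. Then $\delta=\nu^2\hbar^2$, $(N\kappa^{3/2}\delta)^{-1}=\nu\hbar^2$ and
$\|\cE\|_2=O(N^{-1})$. Set
\[
 \sG(t):=\frac{G(y+\delta t)}{\kappa^{3/2}\sqrt\delta},\qquad \sG_0(t):=\frac{1/2-t}{\sqrt t}.
\]
At $t=1/2$, the function $\sG_0$ and its first three derivatives equal
$0$, $-\sqrt2$, $2\sqrt2$ and $-9\sqrt2$. By Proposition~\ref{prop:local}(b),
$\sG-\sG_0$ and its derivatives are $O(\hbar)$ in $L^4$ on $|t-1/2|\le1/5$. With
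$\mathsf u:=\langle\sG\rangle-\sG_0$ and
$\mathsf v:=\langle\sG^2\rangle-\langle\sG\rangle^2=O(\hbar^2)$, the first identity in
\eqref{eq:ward} reads
\begin{equation}\label{eq:scaled}
 2\sG_0\mathsf u+\mathsf u^2+\gamma\hbar(\sG_0'+\mathsf u')+\mathsf v
 =\mathsf q+\frac{\mathsf p-1/4}t,
\end{equation}
where
\[
 \mathsf q(t):=\frac{(R+T)(y+\delta t)}{\kappa^3\delta}-(t-1)=O(\hbar^2),\qquad
 T:=-\langle P\rangle-\frac\gamma{2N}V''.
\]
We evaluate each term of \eqref{eq:scaled} at $t=1/2$ up to $O(\hbar^3)$.

A first evaluation gives $\mathsf p=\frac14-\gamma\hbar/\sqrt2+O(\hbar^2)$. Solving
\eqref{eq:scaled} for $\mathsf u$ on $|t-1/2|=1/5$ and using the maximum principle,
\[
 \mathsf u(t)=\gamma\hbar\,\frac{1-\sqrt{2t}}{4t(1+\sqrt{2t})}+O(\hbar^2).
\]
Hence $\mathsf u(1/2)=O(\hbar^2)$ and $\mathsf u'(1/2)=-\gamma\hbar/4+O(\hbar^2)$.

For $\mathsf v$, use the second identity in \eqref{eq:ward} with $z=z_c$ and
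$F=G(z_c)-\langle G(z_c)\rangle$. Up to a deterministic function and an error
$O(\hbar^2)$ in $L^2$, the function $\Pi/(\kappa^3\delta^2)$ equals
$2t\sG_0(\sG-\sG_0)$. The derivative of the latter at $t=1/2$ is $-\sqrt2\,\sG(1/2)$.
Also
\[
 \langle D_{z_c}m(z_c)\rangle=\Bigl\langle\frac12m''(z_c)+\frac\delta{12}m'''(z_c)\Bigr\rangle
 =\kappa^{3/2}\delta^{-3/2}\Bigl(\frac{\sqrt2}4+O(\hbar)\Bigr).
\]
Therefore $\mathsf v(1/2)=\hbar^2/(4\theta)+O(\hbar^3)$.

For $\mathsf q$, note that $\cR=O(N^{-2})$ on $\cC'$, so $Q=O(N^{-2})$ by
Lemma~\ref{lem:invert}. From \eqref{eq:Q} and Taylor's formula,
\begin{align*}
 T(z_c)&=\frac{\kappa^3\delta^2}4\frac{h'(2)}{h(2)}+\frac{\kappa^{3/2}}{2N}(2k-\gamma d_2)+O(\delta\hbar^3),\\
 R(z_c)&=-\frac{\kappa^3\delta}2+\frac{\kappa^3\delta^2}4\Bigl(\frac{2h'(2)}{h(2)}+\frac14\Bigr)+O(\delta^3).
\end{align*}
Thus $\mathsf q(1/2)=\hbar^2[\frac14d_1\nu^2+\frac12(2k-\gamma d_2)\nu]+O(\hbar^3)$, and
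\eqref{eq:scaled} gives
\[
 \mathsf p=\frac14-\frac{\gamma\hbar}{\sqrt2}
 +\hbar^2\Bigl[\frac1{8\theta}-\frac{\gamma^2}8-\frac{d_1\nu^2}8-\frac{(2k-\gamma d_2)\nu}4\Bigr]+O(\hbar^3).
\]
This says that $\partial_\mu[\log Z-\cF(\mu)-\cH(\nu)]=O(\mu^{-5/2})$. Define $b_N$ as
the value of the bracket at $\nu=1$, and integrate.
\end{proof}

\subsection{Dependence on the exterior particles}

\begin{Proposition}\label{prop:charges}
Suppose that $w_*:=\min_ix_i-y\ge8\delta$, and put $L:=\min(w_*,1)/\eN$. Then
\begin{align*}
 \log\frac{Z(y;\bx)}{Z(y;\infty)}={}&\beta\sum_i\Bigl[Ng(x_i)+\gamma\Psi(x_i)-k\log\omega_i+\frac\nu{4(\omega_i-1)}\Bigr]\\
 &-\beta\sum_{i,l}\log\Bigl(1-\frac1{\omega_i\omega_l}\Bigr)
 +O\bigl((\mu/L)^{1/2}+\mu^3L^{-3/2}\bigr).
\end{align*}
\end{Proposition}

\begin{proof}
The function $\langle m\rangle$ is convex on $(y,\infty)$, and
$|m_0''(y+w)|\le Cw^{-3/2}$ for $w\ge4\delta$. Compare $\langle m\rangle'$ with its two
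difference quotients of step $\frac12w\sqrt{e(w)}$. Proposition~\ref{prop:local}(c) gives
\[
 |\bar u'(y+w)|\le C\sqrt{e(w)/w},\qquad 8\delta\le w\le3.
\]
For $w\ge3$, and at distance at least $3r/2$ from $[-2,2]$, Cauchy's formula gives
$|\bar u'|\le C\|\cE\|_2\le Ce(1)$. Put $w:=\min(w_*,1)$. These bounds and
Proposition~\ref{prop:local} imply
\[
 |\cR|\le C\bigl(w\,e(w)^2+N^{-1}\sqrt{e(w)/w}\bigr)
 \quad\text{on }\cC'\cup[y+w_*,2+2r].
\]
By Lemma~\ref{lem:invert}, $Q$ and $\max_{\cC'}|\bar u-u_*|$ obey the same bound. Use
\eqref{eq:linear} if $x_i\le2+2r$, and the maximum principle otherwise. We obtain
\begin{equation}\label{eq:meanerror}
 N|\bar u(x_i)-u_*(x_i)|\le\frac C{(1+w_*)^2}\Bigl(N\sqrt w\,e(w)^2+\frac{\sqrt{e(w)}}w\Bigr).
\end{equation}

Now translate all $x_i$ by $t\ge0$. We have
\[
 \partial_t\log Z(y;\bx+t)=\beta N\sum_i\E_{y,\bx+t}\,m(x_i+t),\qquad
 Z(y;\bx+t)\sim t^{\beta kn}Z(y;\infty)\quad(t\to\infty).
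\]
Conditioning on $\Omega$ changes this derivative by $O(e^{-cN}(1+t)^{-2})$. This
follows from Lemma~\ref{lem:omega} and the bound
$|m(z)-n/(Nz)|\le C(1+|\lambda_n|)z^{-2}$ for $z\ge3$. The integral over $t$ of the
error \eqref{eq:meanerror} is at most
\[
 C\bigl(Nw^{3/2}e(w)^2+\sqrt{e(w)}\bigr)\le C\bigl(\mu^4L^{-5/2}+\mu L^{-1}+L^{-1/2}\bigr).
\]
The terms $m_0$, $\Psi'$ and $u_{x_l}$ in $m_0+u_*$ integrate exactly. For the term
containing $p$, use Proposition~\ref{prop:local}(a), $2M(2)=\kappa^{3/2}$ and
\[
 \int_x^\infty\frac{\mathrm dz}{\sigma(z)(z-2)}=\frac1{\omega(x)-1}.
\]
It contributes $\beta\sum_i\frac\nu{4(\omega_i-1)}=O(\mu^2L^{-1/2})$, with relative
error $O(\hbar+\mu/L)$. Since $1\le\mu\le L$, all errors have the stated size.
\end{proof}

\section{Right-Tail Asymptotics and Conditional Limits}\label{sec:right}

\subsection{The Janossy density}

Let $y_0:=2-\mu_0\eN$ and $\xi_i:=(x_i-2)/\eN$, and define
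\[
 \mathcal W(\bx):=\eN^{3k(\theta-1)/2}\Delta(\bx)^\beta
 \prod_i\frac{e^{-\theta N\Phi(x_i)}}{\omega_i^{\beta k}}
 \Bigl[\frac{(1-\omega_i^{-2})\cD(x_i)^2}{\cD(2)^2}\Bigr]^{1-\theta}
 \prod_{i,l}\Bigl(1-\frac1{\omega_i\omega_l}\Bigr)^{-\beta}.
\]
The powers of $\eN$ cancel when $\eN^k\mathcal W$ is written in the variables $\xi_i$,
because $1-(\omega_i\omega_l)^{-1}\sim\eN^{1/2}(\sqrt{\xi_i}+\sqrt{\xi_l})$ near the edge.

\begin{Proposition}\label{prop:janossy}
Let $x_1>\dots>x_k\ge y$. For $k=0$, omit all terms involving $\bx$.
\begin{enumerate}
\item[(a)] There are numbers
$\Lambda_N\to\Lambda:=\tau_\beta\bigl(\Gamma(1+\theta)/(2\pi\theta^\theta)\bigr)^k$ such
that, for $\mu\ge\mu_0$, $\nu\le K$ and $x_k\ge y+8\delta$,
\[
 \log\frac{W(y;\bx)}{\Lambda_N\mathcal W(\bx)}=\cF(\mu)+\cH(\nu)+\sum_i\frac{\theta\nu}{2(\omega_i-1)}
 +O\bigl(\hbar+(\mu/L)^{1/2}+\mu^3L^{-3/2}\bigr).
\]
\item[(b)] In the range \eqref{eq:range}, with $\hat x_i:=\max(x_i,y+8\delta)=:2+\eN\hat\xi_i$,
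\[
 \eN^kW(y;\bx)\le C\hat\xi_1^{\,C}\exp\Bigl(-c\mu^3-\theta N\sum_i\Phi(\hat x_i)\Bigr).
\]
\item[(c)] For $y\ge y_0$, $W(y;\bx)\le CW(y_0;\bx)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Propositions~\ref{prop:wall} and~\ref{prop:charges} give the formula with
\[
 \Lambda_N=Z_N^{-1}e^{b_N+\theta kN\ell}\bigl(\eN^{3/2}\cD(2)^2\bigr)^{k(1-\theta)}.
\]
Suppose first that $V=x^2/2$, so that $\ell=-1$, $\cD=1$ and $\eN=N^{-2/3}$. Mehta's
integral \cite[\S5.14]{DLMF} gives
\[
 Z^{(n)}:=Z(+\infty;\infty)=(2\pi)^{n/2}(\theta N)^{-n/2-\theta n(n-1)/2}\prod_{j=1}^n\frac{\Gamma(j\theta)}{\Gamma(\theta)},
\]
and $Z_N$ is the same expression with $n=N$. By Stirling's formula,
\[
 Z^{(n)}/Z_N\sim\bigl(\Gamma(1+\theta)N^{1-\theta}e^{\theta N}/(2\pi\theta^\theta)\bigr)^k.
\]
The $n$ particles form a standard Gaussian ensemble dilated by $\sqrt{n/N}$. Hence
$Z(y;\infty)/Z^{(n)}\to F_\beta(-\mu)$ for almost every fixed $\mu$, by \cite{RRV}.
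Compare Proposition~\ref{prop:wall} with \eqref{eq:TW}, and let $N\to\infty$ and then
$\mu\to\infty$. This gives $e^{b_N}/Z^{(n)}\to\tau_\beta$, so $\Lambda_N\to\Lambda$.

For general $V$, fix a large $\mu$ and integrate the formula over
$\mu^4<\xi_k<\dots<\xi_1<\mu^4+1$. There $\eN^k\mathcal W$, $\cH(\nu)$ and
$\nu/(\omega_i-1)$ converge uniformly to limits that do not depend on $V$. So
\[
 \Prob\bigl(\zeta_{N,k+1}<-\mu,\ \zeta_{N,k}>\mu^4,\ \zeta_{N,1}<\mu^4+1\bigr)
 =\Lambda_NI(\mu)\,e^{O(\mu^{-3/2})+o(1)},
\]
with $I(\mu)>0$ independent of $V$. For all but countably many $\mu$, edge
universality \cite{BFG} shows that the left side has the same limit as in the
Gaussian case. Letting $\mu\to\infty$ gives $\Lambda_N\to\Lambda$.

(b) We first move the points $x_i<y+8\delta$ to $y+8\delta$. Since $m$ is decreasing,
Lemma~\ref{lem:fkg} and Proposition~\ref{prop:local}(a) for $k=0$ show that, for such $x_i$,
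\[
 \E_{y,\bx}G(x_i)\ge\E_{y,\bx}G(y+8\delta)-C\delta
 \ge\E_yG(y+8\delta)-\frac k{8N\delta}-C\delta\ge-C\sqrt\delta.
\]
The left side equals $(\beta N)^{-1}\partial_{x_i}\log[Z(y;\bx)e^{-\theta NV(x_i)}]$. So
$Z(y;\bx)e^{-\theta N\sum V(x_i)}$ is at most $e^{C\mu^{3/2}}$ times its value at
$\hat\bx$. At $\hat\bx$ we apply Proposition~\ref{prop:charges}, in which the term
containing $\nu$ and the error are $O(\mu^{3/2})$, and the second bound of
Proposition~\ref{prop:wall}. The factors $1-(\omega_i\omega_l)^{-1}$ at $\hat\bx$ lie between
$c\eN^{1/2}$ and $C(\eN\hat\xi_1)^{1/2}$, and $|x_i-x_l|\le C\eN\hat\xi_1$. Since the
powers of $\eN$ cancel and $\Lambda_N$ is bounded, (b) follows.

(c) By Lemma~\ref{lem:fkg},
$W(y_0;\bx)/W(y;\bx)=\Prob_{y,\bx}(\lambda_1<y_0)\ge\Prob(\lambda_1<y_0)$. This is
bounded below, since $F_\beta>0$.
\end{proof}

\subsection{Proof of \eqref{eq:finite}}

Write $a=a_N$ and $\vartheta:=\theta N\eN\Phi'(2+s_N)=\theta\mu_N^2/(4k)$. Then
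$\mu_N\asymp a^{1/4}$ and $\vartheta\asymp\sqrt a$. Admissibility, the square-root
behavior of $\Phi'$ at $2$ and the growth of $\Phi$ give
\begin{equation}\label{eq:convex}
 \Phi(x)-\Phi(x')\ge c\sqrt{s_N}\,(x-x')\qquad\text{if }x\ge x'\text{ and }|x'-2-s_N|\le cs_N.
\end{equation}
Also $\Phi(2+t)\ge ct^{3/2}$ for all $t\ge0$. In \eqref{eq:gap} put $y=2-\mu\eN$, so
that $\xi_k=a-\mu$, and fix a large $K$.

\emph{The range $\mu_0\le\mu\le K\mu_N$.}
Here $\nu$ is bounded and $L\asymp a$, so Proposition~\ref{prop:janossy}(a) applies.
Its error is bounded, and tends to zero if $\mu\to\infty$. Use the variables of
Corollary~\ref{cor}:
\[
 \mu=\mu_N+z\sqrt{2/(\theta\mu_N)},\qquad \xi_i=\xi_k+t_i/\vartheta.
\]
Taylor's formula gives
\[
 -\theta kN\Phi(x_k)=-\theta kN\Phi(2+s_N)+\frac\theta4\mu_N^2\mu-\frac{\theta k}2\nu\varphi'(s_N)+O(\mu^3a^{-3/2}).
\]
Moreover
\[
 -\frac\theta{12}\mu^3+\frac\theta4\mu_N^2\mu
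 =\frac\theta6\mu_N^3-\frac\theta{12}(\mu-\mu_N)^2(\mu+2\mu_N).
\]
The last term, with its sign, is at most $-z^2/3$ and tends to $-z^2/2$. The two
remaining terms of $\cF(\mu)$ differ from their values at $\mu_N$ by $O(1+|z|)$, and
the difference tends to $(\theta-1)z/\sqrt\theta$. The quantity
\[
 \cH(\nu)+\sum_i\frac{\theta\nu}{2(\omega_i-1)}-\frac{\theta k}2\nu\varphi'(s_N)
\]
is bounded. For fixed $(z,\mathbf t)$ we have $\nu\sim4k\varphi(s_N)$, and this quantity
tends to $S(s)$, with $S(0)=0$. Here we used
$1+2/(\omega(2+s)-1)=\sqrt{1+4/s}$.

Next, $\theta N(\Phi(x_i)-\Phi(x_k))$ tends to $t_i$, and is at least $ct_i$ by
\eqref{eq:convex}. The factors of $\mathcal W$ involving $\omega$ and $\cD$ are
asymptotic to their values at $x_i=2+s_N$, where $1-\omega^{-2}=\sqrt{s_N(4+s_N)}/\omega$.
They are at most $C(1+t_1)^C$ times those values.

Consequently the integrand of \eqref{eq:gap} in the variables $(z,\mathbf t)$, divided by
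\begin{align*}
 B_N:={}&\Lambda\,e^{S(s)}\mu_N^\eta\sqrt{\frac2{\theta\mu_N}}\;\vartheta^{-(k-1)(1+\theta k)}
 \bigl(a(4+s)\bigr)^{k(1-\theta)/2-\theta k^2}
 \Bigl(\frac{\omega(2+s)\cD(2)^2}{\cD(2+s)^2}\Bigr)^{k(\theta-1)}\\
 &\times\exp\Bigl(-\theta kN\Phi(2+s_N)+\frac\theta6\mu_N^3+\frac{\sqrt2}3(\theta-1)\mu_N^{3/2}\Bigr),
\end{align*}
converges pointwise to \eqref{eq:limitlaw}. It is dominated by
$Ce^{-z^2/4-c\sum t_i}$, so it converges in $L^1$. By the Laguerre form of Selberg's
integral \cite[\S5.14]{DLMF}, this range contributes
\begin{equation}\label{eq:main}
 (1+o(1))\,B_N\sqrt{2\pi}\,e^{(\theta-1)^2/(2\theta)}
 \prod_{j=1}^{k-1}\frac{\Gamma(j\theta)\Gamma(1+(j+1)\theta)}{\Gamma(\theta)}.
\end{equation}
Substitute $\vartheta=2\theta\upsilon\sqrt a$ and $\mu_N=\sqrt{8k\upsilon}\,a^{1/4}$, where
$\upsilon:=\varphi(s_N)/(2\sqrt{s_N})$. The logarithm of \eqref{eq:main} becomes the
right side of \eqref{eq:finite}.

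\emph{The other ranges.}
The quantity \eqref{eq:main} is at least $e^{-\theta kN\Phi(2+s_N)+ca^{3/4}}$. It
suffices to bound the rest of \eqref{eq:gap} by $e^{-\theta kN\Phi(2+s_N)+C\sqrt a}$.

For $\mu\le\mu_0$, apply Proposition~\ref{prop:janossy}(c), and then (b) at $y_0$.
The remaining integral is over $\xi_1>\dots>\xi_k\ge a-\mu_0$, and
\eqref{eq:convex} gives the required bound.

For $K\mu_N\le\mu\le\delta_0/\eN$, part (b) bounds the integral over
$\xi_1,\dots,\xi_{k-1}$ by
\[
 (a+\mu)^C\exp\bigl(-\theta kN\Phi(2+s_N)+C\mu\sqrt a-c\mu^3\bigr),
\]
with constants independent of $K$. When $\mu\le ca$, this follows from
\eqref{eq:convex} and $N\Phi(x_k)\ge N\Phi(2+s_N)-C\mu\sqrt a$. When $\mu>ca$, it follows
from $\Phi(2+t)\ge ct^{3/2}$ and $N\Phi(2+s_N)\le Ca^{3/2}\le C\mu\sqrt a$. For large
$K$ the cubic term dominates, and integration in $\mu$ gives the required bound.

Finally, $\mu>\delta_0/\eN$ implies $\lambda_{k+1}<2-\delta_0$. This has probability at
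most $e^{-cN^2}$ by \cite[Section~2.6]{AGZ}, whereas $N\Phi(2+s_N)=O(N)$. \qed

\subsection{Proof of \eqref{eq:airy} and Corollary~\ref{cor}}

The $L^1$ convergence just proved, together with the bounds on the other ranges,
is the finite-$N$ statement of Corollary~\ref{cor}.

Let $\mathrm{Err}(N,a)$ be the sum of the absolute error in \eqref{eq:finite}, taken
with $s=0$, and the total variation distance in the corollary. Both results hold
along all sequences with $a_N\to\infty$ and $a_N\eN\to0$. A diagonal argument gives
\[
 \lim_{a\to\infty}\limsup_{N\to\infty}\mathrm{Err}(N,a)=0.
\]
Fix $a$ and let $N\to\infty$. Then $N\Phi(2+a\eN)\to\frac43a^{3/2}$ and
$\mu_N\to\sqrt{8k}\,a^{1/4}$. The law of $\Delta_{\Ai,k}$ has no atoms, as
Section~\ref{sec:left} shows without using the present subsection. Hence
$\Prob(\Delta_{N,k}>a)\to\Prob(\Delta_{\Ai,k}>a)$, which proves \eqref{eq:airy}.
For large $a$ the conditional laws also converge weakly. Total variation distance is
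lower semicontinuous under weak convergence, so the Airy$_\beta$ statement of the
corollary follows. \qed

\section{Left-Tail Asymptotics}\label{sec:left}

Condition on $\lambda_{k+1},\dots,\lambda_N$ and on the differences
$\lambda_i-\lambda_k$ for $i<k$. Changing the gap $t=\Delta_{N,k}$ then translates the
top $k$ particles. Its conditional density is proportional to $t^\beta\psi(t)$, where
\begin{equation}\label{eq:psi}
 (\log\psi)'(t)=\beta\eN\sum_{i\le k}\Biggl[\ \sum_{\substack{j>k\\(i,j)\ne(k,k+1)}}
 \frac1{z_i-\lambda_j}-\frac N2V'(z_i)\Biggr],
 \quad z_i:=\lambda_{k+1}+\eN t+\lambda_i-\lambda_k.
\end{equation}
Let $U$ be the supremum over $0<t\le2$ of the negative part of $(\log\psi)'(t)$.

\begin{Lemma}\label{lem:U}
We have $\E U^{\beta+2}\le C$.
\end{Lemma}

\begin{proof}
All moments of $\zeta_{N,1}$ and $\zeta_{N,k+1}$ are bounded. Indeed, the density of
$\lambda_1$ is $W(x;x)$ with one exterior particle, so
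Proposition~\ref{prop:janossy}(b),(c) give $\Prob(\zeta_{N,1}>t)\le Ce^{-ct^{3/2}}$.
Integrating (b) with $0,1,\dots,k$ exterior particles gives
$\Prob(\zeta_{N,k+1}<-\mu)\le Ce^{-c\mu^3}$ in the range \eqref{eq:range}. Beyond this
range the probability is at most $e^{-cN^2}$, and Lemma~\ref{lem:omega} applies.

Put $z:=\max(\lambda_1,2)+3\eN$, and let $G$ be formed from all $N$ particles. For
$t\le2$ we have $\lambda_{k+1}\le z_i\le z$. Since $V''\ge-C$ on $\R$,
\eqref{eq:psi} gives
\[
 U\le C\bigl(1+|\zeta_{N,1}|+|\zeta_{N,k+1}|\bigr)+\beta kN\eN\max(-G(z),0).
\]
By Lemma~\ref{lem:fkg}, we can couple $\lambda$ with a configuration
$\tilde\lambda\le\lambda$ of law $\Prob_{y_0}$. Let $\tilde G$ and $\tilde X$ be formed
from $\tilde\lambda$. Then $G(z)\ge\tilde G(z)$. If $\tilde\lambda\in\Omega$ and
$z\le z_0$, this yields
\[
 -N\eN G(z)\le C\tilde X\,(|\zeta_{N,1}|+3+\mu_0)^{1/2}.
\]
The right side is bounded in $L^{\beta+2}$ by Proposition~\ref{prop:local}(a). The
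complementary event has probability at most $e^{-cN}$, and on it we use
$G(z)\ge-V'(z)/2$ and Lemma~\ref{lem:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:left}]
Write the density of $\Delta_{N,k}$ as $t^\beta f_N(t)$. Here $f_N(t)$ is the integral
of the joint density, with the factor $t^\beta$ removed, over the configurations whose
gap is $t$. We express this integral in two ways.

First, $f_N(t)=\E[\psi(t)/I]$ with $I:=\int_0^\infty v^\beta\psi(v)\dd v$. We have
$\psi(t')\ge e^{-U(t'-t)}\psi(t)$ for $t\le t'\le2$. Restricting the integral $I$ to
$[t,t+(1+U)^{-1}]$ gives $\psi(t)/I\le C(1+U)^{\beta+1}$ for $t\le1$. By
Lemma~\ref{lem:U},
\begin{equation}\label{eq:lower}
 f_N(t)\le C,\qquad f_N(t')\ge f_N(t)-C(t'-t),\qquad 0<t\le t'\le1.
\end{equation}

Second, condition on the midpoint of $\lambda_k$ and $\lambda_{k+1}$ and on all other
particles. Then
\begin{equation}\label{eq:mid}
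 f_N(t)=\E\Bigl[\chi_N(t)\Big/\int_0^\infty v^\beta\chi_N(v)\dd v\Bigr].
\end{equation}
Here $\chi_N$ is the function $\chi$ formed from the points $\zeta_{N,j}$, multiplied by
\[
 \exp\bigl(-\theta N[V(x+\eN t/2)+V(x-\eN t/2)-2V(x)]\bigr),
\]
where $x$ is the midpoint. Since $V''\ge-C$ and $N\eN^2=O(N^{-1/3})$, the function
$e^{-CN^{-1/3}t^2}\chi_N(t)$ is nonincreasing. Hence
\begin{equation}\label{eq:upper}
 t\longmapsto e^{-CN^{-1/3}t^2}f_N(t)\quad\text{is nonincreasing on }(0,\infty).
\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, the functions $f_N$ are uniformly bounded and
uniformly Lipschitz on $(0,1]$. This proves the finite-$N$ expansion with
$c_{N,k}:=f_N(0+)/(\beta+1)$. The densities $t^\beta f_N(t)$ are also uniformly bounded on
bounded intervals, so $\Delta_{\Ai,k}$ has no atoms and
$\Prob(\Delta_{N,k}<b)\to\Prob(\Delta_{\Ai,k}<b)$ for every $b$. Letting $N\to\infty$
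and then $b\downarrow0$ shows that $c_{N,k}$ has a finite limit $c_*$, and that the
Airy$_\beta$ expansion holds with coefficient $c_*$. By \eqref{eq:upper},
$\Prob(\Delta_{\Ai,k}<b)\le c_*b^{\beta+1}$ for all $b$. In particular $c_*>0$.

It remains to show that $c_*=c_{\beta,k}$. Choose $J_0>k+1$ so that
$\lambda_{J_0}<y_0$ with probability close to one. On this event, given the top $J_0$
particles, the others are dominated by the top $N-J_0$ particles of $\Prob_{y_0}$, by
Lemma~\ref{lem:fkg}. By \eqref{eq:count} and Proposition~\ref{prop:local}(a),
$\sum_{j>J_0}(T-\zeta_{N,j})^{-2}$ is then $O(T^{-1/2})$ in probability, uniformly in
large $N$. Since $\zeta_J\to-\infty$, it follows that
$\sum_{j>J}(\bar\zeta_N-\zeta_{N,j})^{-2}\to0$ in probability as $N\to\infty$ and then
$J\to\infty$, where $\bar\zeta_N$ is the rescaled midpoint. The factor containing $V$
tends to one in probability. So $\chi_N$ converges in law to $\chi$, uniformly in $t$
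and with tight support, and $\chi(0+)=1$ almost surely.

For fixed $t>0$, monotonicity bounds the ratio in \eqref{eq:mid} by a constant.
Therefore $f_N(t)\to\E[\chi(t)/\int_0^\infty v^\beta\chi(v)\dd v]$. As $t\downarrow0$,
this limit tends to $(\beta+1)c_*$ by the Lipschitz bound, and to $(\beta+1)c_{\beta,k}$
by monotone convergence.
\end{proof}

\end{document}
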